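\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cb}{\bar{c}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Rigidity of polyhedral initial data sets]
{Rigidity of polyhedral initial data sets by an infinite mass limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Chai--Wan rigidity theorem for polyhedral
  initial data sets. In place of a boundary value problem on a smoothed
  polyhedron, we use a Dirac operator on all of $\R^n$ with a large constant
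  mass term behind each face. The proof is the same in every dimension, and it
  allows the matching angle hypothesis to be weakened to an inequality.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{initial data set} $(M,g,q)$ consists of a Riemannian manifold $(M,g)$
and a symmetric $2$-tensor $q$. Its \emph{energy density} and \emph{current
density} are
\[
  \mu=\tfrac12\bigl(R_g+(\tr q)^2-|q|^2\bigr),\qquad J=\Div q-\dd(\tr q),
\]
and the \emph{dominant energy condition} is the inequality
\begin{equation}\label{dec}
  \mu\geqslant|J|.
\end{equation}
For a hypersurface $\Sigma$ with unit normal $\nu$ we write $h=\nabla\nu$ and
$H=\tr_\Sigma h$. The tensor $Q^+=h+q|_\Sigma$ is the \emph{null second
fundamental form}, and $\Sigma$ is a marginally outer trapped hypersurface
(MOTS) if $\tr_\Sigma Q^+=0$. Eichmair, Galloway and Mendes \cite{EGM} showed
that \eqref{dec}, together with sign conditions on $\tr Q^+$ at the boundary,
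forces a toroidal band of dimension at most seven to be foliated by flat MOTS.

When $q=0$, the corresponding question for polyhedra is Gromov's dihedral
rigidity conjecture \cite{Gromov}. It has been approached by minimal and
capillary hypersurfaces \cite{Li,WX}, by index theory on polyhedral manifolds
\cite{WXY}, and by Dirac operators on smooth approximating domains. The last
method is due to Brendle \cite{Brendle}, who assumed matching angles. It was
extended to acute angles by Brendle and Wang \cite{BW} and to the general case
by Bi \cite{Bi}. Results for general $q$ were obtained by Tsang \cite{Tsang},
by B\"ar, Brendle, Chow and Hanke \cite{BBCH}, and by Chai and Wan \cite{CW},
whose theorem is the subject of this article.

Let $\Omega=\bigcap_{\ell\in\Lambda}\{u_\ell\leqslant0\}\subset\R^n$,
$n\geqslant2$, be a compact convex polyhedron with interior points. Here
$u_\ell$ is an affine function whose Euclidean gradient is a unit vector
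$N_\ell$. We discard redundant inequalities, so the sets
$F_\ell=\Omega\cap\{u_\ell=0\}$ are the faces of codimension one. Put
$N_0=\partial/\partial x^1$ and define $\theta_\ell\in[0,\pi]$ by
$\cos\theta_\ell=\langle N_0,N_\ell\rangle$. Given $g$ and $q$, let $\nu_\ell$
and $H_\ell$ be the outward unit normal and the mean curvature of $F_\ell$ with
respect to $g$. The \emph{tilted dominant energy condition} \cite{ALM,Chai} is
\begin{equation}\label{tdec}
  H_\ell+\cos\theta_\ell\,\tr_{F_\ell}q\geqslant
  \sin\theta_\ell\,|q(\nu_\ell,\cdot)^\top|\quad\text{on }F_\ell,
\end{equation}
where $\top$ denotes the part tangential to $F_\ell$.

\begin{theorem}\label{main}
  Let $g$ and $q$ be smooth on a neighborhood of $\Omega$. Suppose that
  \eqref{dec} holds in $\Omega$, that \eqref{tdec} holds for every $\ell$, and
  that
  \begin{equation}\label{angle}
    g(\nu_k,\nu_\ell)\leqslant\langle N_k,N_\ell\rangle
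    \quad\text{on }F_k\cap F_\ell\text{ for all }k,\ell\in\Lambda.
  \end{equation}
  Then equality holds in \eqref{angle}, and the following are true.
  \begin{enumerate}[a)]
    \item There is a smooth function $t$ on $\Omega$ without critical points
    whose level sets $\Sigma_t$ are flat polyhedra.

    \item The unit normal $\xi=\nabla t/|\nabla t|$ satisfies
    $g(\xi,\nu_\ell)=\cos\theta_\ell$ on $F_\ell$. That is, the leaves meet
    $F_\ell$ at the angle $\theta_\ell$.

    \item Each leaf has $Q^+=0$ with respect to $\xi$.

    \item In an orthonormal frame with $e_n=\xi$, the tensor
    $\hat R_{ijkl}=R_{ijkl}+q_{jk}q_{il}-q_{ik}q_{jl}$ satisfies, for all $i,j$,
    \begin{align}
      \nabla_iq_{jn}-\nabla_jq_{in}&=0,\label{d1}\\
      \hat R_{ijkn}&=\nabla_iq_{jk}-\nabla_jq_{ik}
        \quad\text{for all }k,\label{d2}\\
      \hat R_{ijkl}&=0\quad\text{for }k,l<n.\label{d3}
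    \end{align}
    Moreover $\mu+J(\xi)=0$.
  \end{enumerate}
  Here $R_{ijkl}=g(\nabla_i\nabla_je_k-\nabla_j\nabla_ie_k
  -\nabla_{[e_i,e_j]}e_k,e_l)$.
\end{theorem}

If equality is assumed in \eqref{angle}, this is \cite[Theorem 1.2]{CW}. As in
that paper, a leaf is called a flat polyhedron if its induced metric is flat
and its faces are totally geodesic in it. We also show, as a supplement, that
each leaf is globally isometric to a convex Euclidean polyhedron. Note that
\eqref{angle} concerns all pairs of faces that meet. For $q=0$, the results of
\cite{WXY,Bi,WX} need it only for faces meeting in codimension two, which is a
weaker hypothesis when $\Omega$ is not simple.

The proof in \cite{CW} rounds off $\Omega$, solves an elliptic boundary value
problem on each rounded domain by index theory, and passes to the limit by
Brendle's argument, which rests on a Fefferman--Phong type inequality. It then
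studies the $2^{[n/2]}$ components of the limiting twisted spinor, with
separate constructions in even and odd dimensions. The later proofs
\cite{Bi,WX} for $q=0$ also round off the corners, and have to construct and
estimate a sphere-valued map on the rounded boundary.

We neither round off $\Omega$ nor solve a boundary value problem. We extend the
data to $\R^n$ and add to the Dirac operator, on each half-space
$\{u_\ell>0\}$, Clifford multiplication by the constant vector $\lambda N_\ell$.
The resulting operator has index one, because its kernel is explicit for flat
data. Its Schr\"odinger--Lichnerowicz formula takes one integration by parts on
each half-space, and the corners enter that formula only through the difference
\[
  \Bigl|\sum_{u_\ell>0}N_\ell\Bigr|^2-\Bigl|\sum_{u_\ell>0}\nu_\ell\Bigr|_g^2,
\]
which is what \eqref{angle} controls. As $\lambda\to\infty$, zero modes converge
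to a spinor on $\Omega$ that is parallel for a modified connection. Quadratic
expressions in this one spinor form an orthonormal frame, and all of
Theorem~\ref{main} is read off from the derivative of that frame. The analysis
uses only the classical Lichnerowicz formula, the self-adjointness of the Dirac
operator of a complete metric, basic properties of Sobolev spaces, and the
homotopy invariance of the Fredholm index.

Several ingredients come from earlier work. That a large mass outside a domain
produces a local boundary condition is known from the MIT bag model; see
\cite{ALMR,MOP}, \cite{Flamencourt} for spin manifolds, and \cite{Pankrashkin}
for non-smooth convex domains. The mass in those papers is a scalar. Ours is a
vector-valued potential of Callias type \cite{Callias}, and for flat data our
operator is Witten's deformation \cite{WittenMorse} of $\dd+\dd^*$ by a
piecewise linear function. We are not aware of an earlier use of such a limit
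for dihedral rigidity. The limiting boundary condition, and the computation of
an index by deforming to the flat metric, are as in \cite{Brendle}. From
\cite{CW} we take the twisted form of Witten's connection \cite{WittenPMT}, the
algebra that leads to \eqref{tdec}, and the idea of evaluating at a vertex the
conserved quantity of Beig and Chru\'sciel \cite{BC}.

Section~\ref{sec:operator} introduces the operator and its
Schr\"odinger--Lichnerowicz formula. Section~\ref{sec:rigidity} proves
Theorem~\ref{main}. Section~\ref{sec:leaves} contains the supplement on the
global shape of the leaves.

\section{A Dirac operator with a mass term}\label{sec:operator}

Using a cutoff function, we extend $g$ and $q$ from a neighborhood of $\Omega$
to $\R^n$ so that $g$ is the Euclidean metric $\delta$ and $q=0$ outside a
compact set. No energy condition is required outside $\Omega$. We set
\[
  U_\ell=\{u_\ell>0\},\qquad P_\ell=\{u_\ell=0\},\qquad
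  \rho=\sum_\ell\max\{u_\ell,0\},\qquad r=\min\{\rho,1\},
\]
and extend $\nu_\ell$ and $H_\ell$ to $\R^n$ by
$\nu_\ell=\nabla u_\ell/|\nabla u_\ell|$ and $H_\ell=\Div\nu_\ell$. Gradients,
divergences and integrals refer to $g$ unless we say otherwise, and integrals
with no domain are over $\R^n$. We write $q(Y)$ for the vector dual to
$q(Y,\cdot)$, and $\{e_i\}$ for any $g$-orthonormal frame. Constants $C$ are
independent of the parameter $\lambda\geqslant1$ and the section $\psi$ below.

\subsection{The bundle and the operator}

Let $S$ be the trivial bundle over $\R^n$ whose fiber is the real exterior
algebra of $\R^n$ with its usual inner product. Fix a Euclidean orthonormal
basis $E_1,\dots,E_n$ with $E_n=N_0$, and let $\epsilon_1,\dots,\epsilon_n$ be
the $g$-orthonormal frame obtained from it by the Gram--Schmidt process. For
tangent vectors $v$ and Euclidean vectors $a$, define $c(v)$ and $\cb(a)$
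linearly by
\[
  c(\epsilon_i)=E_i\wedge{}-\iota_{E_i},\qquad
  \cb(E_i)=E_i\wedge{}+\iota_{E_i}.
\]
Then $c(v)$ is skew-symmetric, $\cb(a)$ is symmetric, and
\[
  c(v)^2=-g(v,v),\qquad\cb(a)^2=|a|^2,\qquad c(v)\cb(a)=-\cb(a)c(v).
\]
In particular $\cb(a)c(v)$ is symmetric, and
\begin{equation}\label{isom}
  \langle c(v)\psi,c(v')\psi\rangle=g(v,v')|\psi|^2,\qquad
  \langle\cb(a)\psi,\cb(a')\psi\rangle=\langle a,a'\rangle|\psi|^2.
\end{equation}
The spin connection
$\nabla_Y=\partial_Y+\frac14\sum_{i,j}g(\nabla_Y\epsilon_i,\epsilon_j)
c(\epsilon_i)c(\epsilon_j)$ is metric, is compatible with $c$, and commutes
with $\cb(a)$ for constant $a$. The complexification of $S$ is a direct sum of
spinor bundles of $g$. Hence $D=\sum_ic(e_i)\nabla_{e_i}$ satisfies
\begin{equation}\label{lich}
  \int|D\psi|^2=\int\bigl(|\nabla\psi|^2+\tfrac14R_g|\psi|^2\bigr)
\end{equation}
on $H^1=H^1(\R^n,S)$, and it is self-adjoint on this domain because $g$ is
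complete \cite[Theorems II.8.8 and II.5.7]{LM}.

To a section $\psi$ and a vector $a\in\R^n$ we attach the vector field $W_a$
given by
\[
  g(W_a,v)=\langle c(v)\psi,\cb(a)\psi\rangle,
\]
and we put $W=W_{N_0}$. Then $|W|\leqslant|\psi|^2$, and for constant $a$,
\begin{equation}\label{dW}
  g(\nabla_YW_a,v)=2\langle\cb(a)c(v)\psi,\nabla_Y\psi\rangle,\qquad
  \Div W_a=2\langle D\psi,\cb(a)\psi\rangle.
\end{equation}

The tensor $q$ enters through
\[
  \hat\nabla_Y=\nabla_Y+\tfrac12\cb(N_0)c(q(Y)),\qquad
  \hat D=D+\tfrac12(\tr q)\,\cb(N_0).
\]
To add the mass term, we set
\[
  V=\lambda\sum_\ell\one_{U_\ell}N_\ell,\qquad
  X=\lambda\sum_\ell\one_{U_\ell}\nu_\ell,
\]
where $V$ is regarded as a Euclidean vector and $X$ as a tangent vector, and
define
\[
  D^\lambda=\hat D+\cb(V),\qquad\nabla^\lambda_Y=\hat\nabla_Y+g(X,Y).
\]
Both $V$ and $X$ vanish on $\Omega$. The operator $D^\lambda$ is a bounded
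symmetric perturbation of $D$, so it is self-adjoint on $H^1$. It exchanges
forms of even and odd degree.

\subsection{The Schr\"odinger--Lichnerowicz formula}

Put $b_\ell=c(\nu_\ell)-\cb(N_\ell)$ and
\[
  \En(\psi)=\int|\nabla^\lambda\psi|^2
  +\frac\lambda2\sum_\ell\int_{P_\ell}|b_\ell\psi|^2.
\]

\begin{proposition}\label{prop:SL}
  For every $\psi\in H^1$,
  \begin{equation}\label{SL}
  \begin{split}
    \int|D^\lambda\psi|^2={}&\En(\psi)
    +\frac12\int\bigl(\mu|\psi|^2+J(W)\bigr)\\
    &+\lambda\sum_\ell\int_{U_\ell}\beta_\ell
    +\int\bigl(|V|^2-|X|_g^2\bigr)|\psi|^2,
  \end{split}
  \end{equation}
  where $\beta_\ell=(H_\ell+\cos\theta_\ell\tr q)|\psi|^2-q(\nu_\ell,W)$.
\end{proposition}

\begin{proof}
  By density we may take $\psi$ smooth with compact support. Expanding the
  squares gives
  \begin{align*}
    |D^\lambda\psi|^2-|\nabla^\lambda\psi|^2
    ={}&|\hat D\psi|^2-|\hat\nabla\psi|^2+\bigl(|V|^2-|X|_g^2\bigr)|\psi|^2\\
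    &+2\lambda\sum_\ell\one_{U_\ell}
    \bigl(\langle\hat D\psi,\cb(N_\ell)\psi\rangle
    -\langle\hat\nabla_{\nu_\ell}\psi,\psi\rangle\bigr).
  \end{align*}
  By \eqref{isom} and \eqref{dW},
  \begin{align*}
    |\hat D\psi|^2&=|D\psi|^2+\tfrac14(\tr q)^2|\psi|^2+\tfrac12\tr q\,\Div W,\\
    |\hat\nabla\psi|^2&=|\nabla\psi|^2+\tfrac14|q|^2|\psi|^2
    +\tfrac12\textstyle\sum_iq(e_i,\nabla_{e_i}W).
  \end{align*}
  By \eqref{lich} and integration by parts, the difference of these two lines
  has integral $\frac12\int(\mu|\psi|^2+J(W))$. Next,
  \begin{align*}
    2\langle\hat D\psi,\cb(N_\ell)\psi\rangle
    &=\Div W_{N_\ell}+\cos\theta_\ell\,\tr q\,|\psi|^2,\\
    2\langle\hat\nabla_{\nu_\ell}\psi,\psi\rangle
    &=\Div(|\psi|^2\nu_\ell)-H_\ell|\psi|^2+q(\nu_\ell,W).
  \end{align*}
  The difference of these is $\beta_\ell+\Div(W_{N_\ell}-|\psi|^2\nu_\ell)$.
  The outward normal of $U_\ell$ is $-\nu_\ell$, so the integral of the
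  divergence over $U_\ell$ equals
  \[
    \int_{P_\ell}\bigl(|\psi|^2
    -\langle c(\nu_\ell)\psi,\cb(N_\ell)\psi\rangle\bigr)
    =\frac12\int_{P_\ell}|b_\ell\psi|^2.\qedhere
  \]
\end{proof}

The last three terms of \eqref{SL} correspond to \eqref{dec}, \eqref{tdec} and
\eqref{angle}. To use these hypotheses outside $\Omega$ we need the following
form of Hoffman's error bound \cite{Hoffman}; compare \cite[Lemma 2.1]{Bi}.

\begin{lemma}\label{lem:hoffman}
  We have $|x|\leqslant C(1+\rho(x))$ on $\R^n$. Moreover, let
  $I\subset\Lambda$, possibly empty, and let $\zeta$ be a bounded Lipschitz
  function on $\R^n$ that is nonnegative on
  $F_I=\Omega\cap\bigcap_{\ell\in I}P_\ell$. Then $\zeta\geqslant-Cr$ on
  $U_I=\bigcap_{\ell\in I}U_\ell$, with $C$ depending on $\zeta$.
\end{lemma}

\begin{proof}
  In this proof we use the Euclidean metric. Suppose $F_I\neq\emptyset$. This
  set is defined by inequalities $v_j\leqslant0$, where $v_j$ runs through the
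  $u_\ell$ with $\ell\in\Lambda$ and the $-u_\ell$ with $\ell\in I$. Let
  $x\in U_I$, so that $v_j(x)\leqslant\rho(x)$ for all $j$, and let $z$ be the
  point of $F_I$ nearest to $x$. Then $x-z=\sum s_j\nabla v_j$ with
  $s_j\geqslant0$, the sum being over indices with $v_j(z)=0$. By
  Carath\'eodory's theorem the gradients in the sum may be taken linearly
  independent. There are finitely many such families, so
  $s_j\leqslant C|x-z|$ and
  \[
    |x-z|^2=\sum s_jv_j(x)\leqslant C|x-z|\,\rho(x).
  \]
  Thus $\operatorname{dist}(x,F_I)\leqslant C\rho(x)$, which gives the bound on
  $\zeta$. The case $I=\emptyset$ gives the first assertion. If
  $F_I=\emptyset$, the proper function $\rho$ has no zero on the closure of
  $U_I$, so $r$ has a positive lower bound there.
\end{proof}

\begin{proposition}\label{prop:ineq}
  Under the hypotheses of Theorem~\ref{main}, every $\psi\in H^1$ with
  $D^\lambda\psi=0$ satisfies
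  \[
    \En(\psi)\leqslant C\lambda\int r|\psi|^2
    +C\lambda\sum_\ell\int_{U_\ell}|\psi||b_\ell\psi|
    +C\lambda^2\sum_{k\neq\ell}\int_{U_k\cap U_\ell}r|\psi|^2.
  \]
\end{proposition}

\begin{proof}
  We bound the last three terms of \eqref{SL} from below.
  Lemma~\ref{lem:hoffman} with $I=\emptyset$ and \eqref{dec} give
  $\mu|\psi|^2+J(W)\geqslant(\mu-|J|)|\psi|^2\geqslant-Cr|\psi|^2$. The lemma
  with $I=\{k,\ell\}$ and \eqref{angle} give
  \[
    |V|^2-|X|_g^2=\lambda^2\sum_{k\neq\ell}\one_{U_k\cap U_\ell}
    \bigl(\langle N_k,N_\ell\rangle-g(\nu_k,\nu_\ell)\bigr)
    \geqslant-C\lambda^2r\sum_{k\neq\ell}\one_{U_k\cap U_\ell}.
  \]
  To treat $\beta_\ell$ we drop the index $\ell$. Write $q(\nu)=q(\nu,\nu)\nu+w$
  and $N_0=\cos\theta\,N+a$, so that $g(w,\nu)=0$ and $|a|=\sin\theta$. By
  \eqref{isom},
  \begin{align*}
    g(W,\nu)&=\cos\theta\,|\psi|^2+\langle b\psi,\cb(N_0)\psi\rangle,\\
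    g(W,w)&=\langle c(w)\psi,\cb(a)\psi\rangle
    -\cos\theta\,\langle c(w)\psi,b\psi\rangle.
  \end{align*}
  Therefore
  \[
    \beta\geqslant\bigl[H+\cos\theta\,(\tr q-q(\nu,\nu))-\sin\theta\,|w|\bigr]
    |\psi|^2-C|\psi||b\psi|.
  \]
  The bracket is nonnegative on $F_\ell$ by \eqref{tdec}. By the lemma with
  $I=\{\ell\}$, it is at least $-Cr$ on $U_\ell$.
\end{proof}

\section{Rigidity of the polyhedron}\label{sec:rigidity}

We first find a zero mode of $D^\lambda$, then let $\lambda\to\infty$, and
finally build an orthonormal frame from the limit.

\subsection{Existence of zero modes}

Fix an interior point $o$ of $\Omega$ and, for each $\ell$, a point
$p_\ell\in F_\ell$ that lies on no other $F_k$. For any one $p$ of these
points, let
\[
  Z_p(x)=\frac{x-p}{1+\rho(x)}.
\]
This field is bounded and Lipschitz by Lemma~\ref{lem:hoffman}. On $U_\ell$ we
have $\dd u_\ell(Z_p)=(u_\ell+|u_\ell(p)|)/(1+\rho)>0$. Hence, on $U_k$,
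\[
  \sum_\ell\one_{U_\ell}\,\dd u_\ell(Z_p)\geqslant
  \frac{\rho+|u_k(p)|}{1+\rho}\geqslant\min\{1,|u_k(p)|\}.
\]
Since $\langle N_\ell,\cdot\rangle=\dd u_\ell$ and
$g(\nu_\ell,\cdot)=\dd u_\ell/|\nabla u_\ell|$, the functions
$\langle V,Z_p\rangle$ and $g(X,Z_p)$ are nonnegative everywhere, and
\begin{equation}\label{outward}
  \langle V,Z_p\rangle\geqslant\lambda/C,\quad g(X,Z_p)\geqslant\lambda/C
  \qquad\text{on }U_k\text{ whenever }p\notin F_k.
\end{equation}
For $p=o$ this holds on all of $\Omega^c=\R^n\setminus\Omega$. The next two
results do not use \eqref{dec}, \eqref{tdec} or \eqref{angle}.

\begin{lemma}\label{lem:decay}
  There is a constant $C$ such that, for all $\psi\in H^1$ and all bounded
  Lipschitz functions $\eta\geqslant0$,
  \[
    \lambda\int_{\Omega^c}\eta|\psi|^2\leqslant
    C\int(\eta+|\dd\eta|)|\psi|^2+C\int\eta|D^\lambda\psi|^2.
  \]
\end{lemma}

\begin{proof}
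  Regard $a=\eta Z_o$ as an $\R^n$-valued function. By \eqref{dW} and
  \eqref{isom},
  \begin{align*}
    \Div W_a={}&2\langle D^\lambda\psi,\cb(a)\psi\rangle
    -\langle2V+(\tr q)N_0,a\rangle|\psi|^2\\
    &+\textstyle\sum_i\langle c(e_i)\psi,\cb(\dd a(e_i))\psi\rangle.
  \end{align*}
  The left side has integral zero, as $W_a$ and its derivative are integrable.
  Now use \eqref{outward}, $|a|\leqslant C\eta$ and
  $|\dd a|\leqslant C(\eta+|\dd\eta|)$.
\end{proof}

\begin{proposition}\label{prop:index}
  For all large $\lambda$ there is a nonzero $\psi\in H^1$ with
  $D^\lambda\psi=0$.
\end{proposition}

\begin{proof}
  For large $\lambda$, Lemma~\ref{lem:decay} with $\eta=1$ gives
  $\int|\psi|^2\leqslant C\int_\Omega|\psi|^2+C\int|D^\lambda\psi|^2$. Together
  with \eqref{lich}, this yields
  \[
    \|\psi\|_{H^1}\leqslant C(\lambda)
    \bigl(\|D^\lambda\psi\|_{L^2}+\|\psi\|_{L^2(\Omega)}\bigr).
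  \]
  The restriction $H^1\to L^2(\Omega)$ is compact, so $D^\lambda$ has finite
  dimensional kernel and closed range. Since $D^\lambda$ is self-adjoint, its
  part from even forms in $H^1$ to odd forms in $L^2$ is Fredholm. The index is
  the dimension of the even kernel minus that of the odd kernel.

  Replace $(g,q)$ by $((1-s)\delta+sg,\,sq)$ with $s\in[0,1]$. The constants
  above are uniform in $s$. For fixed large $\lambda$ we obtain a norm
  continuous path of Fredholm operators, so we may compute the index for
  $(\delta,0)$.

  In that case $X=V=\lambda\nabla\rho$ and $b_\ell=-2\iota_{N_\ell}$, and
  \eqref{SL} reads $\int|D^\lambda\psi|^2=\En(\psi)$. So the kernel consists of
  the sections $e^{-\lambda\rho}\psi_0$, where $\psi_0$ is a constant form with
  $\iota_{N_\ell}\psi_0=0$ for all $\ell$. These sections lie in $H^1$ by
  Lemma~\ref{lem:hoffman}. The $N_\ell$ span $\R^n$, so the condition on
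  $\psi_0$ says that it has degree zero. The index is therefore $1$.
\end{proof}

\subsection{The infinite mass limit}

From now on we assume the hypotheses of Theorem~\ref{main}.

\begin{proposition}\label{prop:limit}
  There is a nowhere vanishing section $\psi$ over $\Omega$, smooth up to the
  boundary, such that
  \begin{equation}\label{parallel}
    \hat\nabla\psi=0\ \text{ in }\Omega,\qquad
    c(\nu_\ell)\psi=\cb(N_\ell)\psi\ \text{ on each }F_\ell.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\psi=\psi_\lambda$ be a zero mode of $D^\lambda$ with $\int|\psi|^2=1$,
  and write $\En=\En(\psi)$. We claim that $\En\to0$ as $\lambda\to\infty$.
  Applying Lemma~\ref{lem:decay} successively with $\eta=1$, $r$ and $r^2$, we
  get
  \begin{equation}\label{moments}
    \int_{\Omega^c}r^j|\psi|^2\leqslant C\lambda^{-j-1},\qquad j=0,1,2.
  \end{equation}
  Proposition~\ref{prop:ineq} and the Cauchy--Schwarz inequality then give
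  \begin{equation}\label{EK}
    \En\leqslant C\lambda^{-1}+C\mathcal K^{1/2},\qquad
    \mathcal K=\lambda\sum_\ell\int_{U_\ell}|b_\ell\psi|^2
    +\lambda\sum_{k\neq\ell}\int_{U_k\cap U_\ell}|\psi|^2.
  \end{equation}

  One integration by parts bounds both sums in $\mathcal K$. Let $\phi$ be
  $\psi$ or $b_\ell\psi$, and let $Z=Z_p$. Since $q$, $b_\ell$ and
  $\nabla b_\ell$ are bounded,
  \begin{align*}
    \Div(|\phi|^2Z)+2g(X,Z)|\phi|^2
    &=(\Div Z)|\phi|^2+2\langle\nabla_Z\phi+g(X,Z)\phi,\phi\rangle\\
    &\leqslant C\bigl(|\psi|^2+|\psi||\nabla^\lambda\psi|\bigr).
  \end{align*}
  Integrating over $U_\ell$ and using \eqref{moments} with $j=0$, we find
  \[
    2\int_{U_\ell}g(X,Z_p)|\phi|^2\leqslant
    \int_{P_\ell}g(Z_p,\nu_\ell)|\phi|^2
    +C\bigl(\lambda^{-1}+\lambda^{-1/2}\En^{1/2}\bigr).
  \]
  First take $\phi=b_\ell\psi$ and $p=o$. The integral over $P_\ell$ is at most
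  $C\En/\lambda$, and by \eqref{outward} the left side controls
  $\lambda\int_{U_\ell}|b_\ell\psi|^2$. Next take $\phi=\psi$ and $p=p_\ell$.
  The integral over $P_\ell$ vanishes because $Z_{p_\ell}$ is tangent to
  $P_\ell$, and by \eqref{outward} the left side controls
  $\lambda\int_{U_k\cap U_\ell}|\psi|^2$ for every $k\neq\ell$. Hence
  $\mathcal K\leqslant C\lambda^{-1/2}(1+\En)$. Now \eqref{EK} gives
  $\En\leqslant C\lambda^{-1/4}(1+\En)$, which proves the claim.

  Since $X=0$ on $\Omega$, the claim and \eqref{moments} show that
  \[
    \int_\Omega|\hat\nabla\psi_\lambda|^2\to0,\qquad
    \int_{F_\ell}|b_\ell\psi_\lambda|^2\to0,\qquad
    \int_\Omega|\psi_\lambda|^2\to1.
  \]
  By Rellich's theorem a sequence of the $\psi_\lambda$ with
  $\lambda\to\infty$ converges in $L^2(\Omega)$, and by the first limit it
  converges in $H^1(\Omega)$. Its limit $\psi$ is nonzero and satisfies
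  \eqref{parallel}, by continuity of the trace. The equation
  $\hat\nabla\psi=0$ expresses each partial derivative of $\psi$ as a smooth
  matrix times $\psi$. So $\psi$ lies in every $H^m(\Omega)$ and is smooth up to
  the boundary. Along segments the equation is a linear ODE, so $\psi$ has no
  zero.
\end{proof}

\subsection{An adapted orthonormal frame}

With $\psi$ as in Proposition~\ref{prop:limit}, put $f=|\psi|^2>0$. At each
$x\in\Omega$ define a linear map $A\colon\R^n\to T_x\Omega$ by $Aa=W_a/f$, and
put $\xi=AN_0=W/f$.

\begin{proposition}\label{prop:frame}
  The map $A$ is an isometry at every point, and $AN_\ell=\nu_\ell$ on
  $F_\ell$. For every tangent vector $Y$ and every constant $a\in\R^n$,
  \begin{gather}
    Yf=-q(Y,W),\qquad\nabla_YW=-f\,q(Y),\label{fW}\\
    \nabla_Y(Aa)=q(Y,Aa)\,\xi-g(Aa,\xi)\,q(Y).\label{dA}
  \end{gather}
\end{proposition}

\begin{proof}
  If $c(v)\psi=\cb(a)\psi$ at a point, then \eqref{isom} gives $Aa=v$ and
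  $|v|=|a|$ there. So $AN_\ell=\nu_\ell$ on $F_\ell$. Let $x_0$ be a vertex of
  $\Omega$. The normals $N_\ell$ of the faces through $x_0$ span $\R^n$, so by
  linearity every $a$ admits such a $v$ at $x_0$. Thus $A$ is an isometry at
  $x_0$.

  Put $w=q(Y)$, so that $\nabla_Y\psi=-\frac12\cb(N_0)c(w)\psi$. Then \eqref{fW}
  follows from \eqref{isom} and \eqref{dW}. It shows that $f^2-|W|^2$ is
  constant, and this constant is zero at $x_0$. Hence $|\xi|=1$ and
  \[
    |c(\xi)\psi-\cb(N_0)\psi|^2=2f-2g(W,\xi)=0.
  \]
  It follows that $\nabla_Y\psi=\frac12c(w)c(\xi)\psi$, and \eqref{dW} becomes
  \[
    g(\nabla_YW_a,v)=\langle\psi,\cb(a)c(v)c(w)c(\xi)\psi\rangle.
  \]
  We may replace the operator on the right by its symmetric part. Its adjoint
  is $\cb(a)c(\xi)c(w)c(v)$, so by the Clifford relations the symmetric part is
  \[
    \cb(a)\,c\bigl(g(v,\xi)w-g(v,w)\xi-g(w,\xi)v\bigr).
  \]
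  Therefore $\nabla_YW_a=g(W_a,w)\xi-g(W_a,\xi)w-g(w,\xi)W_a$. As
  $Yf=-g(w,\xi)f$, this is \eqref{dA}. The right side of \eqref{dA} is
  orthogonal to $Aa$. So $|Aa|$ is constant, and it equals $|a|$ at $x_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

On $F_k\cap F_\ell$ we have
$g(\nu_k,\nu_\ell)=g(AN_k,AN_\ell)=\langle N_k,N_\ell\rangle$, so equality
holds in \eqref{angle}. The fields $e_i=AE_i$ form an orthonormal frame with
$e_n=\xi$, and \eqref{dA} reads
\begin{equation}\label{structure}
  \nabla_Ye_k=q(Y,e_k)\,\xi\quad(k<n),\qquad
  \nabla_Y\xi=q(Y,\xi)\,\xi-q(Y).
\end{equation}

\emph{Proof of a).} By \eqref{fW} the tensor $\nabla W$ is symmetric. Since
$\Omega$ is convex, $W=\nabla t$ for a smooth function $t$. We have
$|\nabla t|=f>0$, and $\xi$ is the unit normal of the level sets $\Sigma_t$. By
\eqref{structure} the fields $e_1,\dots,e_{n-1}$ are parallel for the induced
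connection of $\Sigma_t$, so $\Sigma_t$ is flat. If $\sin\theta_\ell=0$, then
$\nu_\ell=\pm\xi$ and $F_\ell$ lies in a level set. Otherwise the unit conormal
of $\Sigma_t\cap F_\ell$ in $\Sigma_t$ is
$A(N_\ell-\cos\theta_\ell\,N_0)/\sin\theta_\ell$. This is a constant combination
of $e_1,\dots,e_{n-1}$, so $\Sigma_t\cap F_\ell$ is totally geodesic in
$\Sigma_t$.

\emph{Proof of b).} On $F_\ell$ we have
$g(\xi,\nu_\ell)=g(AN_0,AN_\ell)=\cos\theta_\ell$.

\emph{Proof of c).} For $i,j<n$, \eqref{structure} gives
$h_{ij}=g(\nabla_{e_i}\xi,e_j)=-q_{ij}$.

\emph{Proof of d).} The assertions are tensorial, so we may use the frame
above. For $k,l<n$, \eqref{structure} gives
$g(\nabla_i\nabla_je_k,e_l)=-q_{jk}q_{il}$ and
$g(\nabla_{[e_i,e_j]}e_k,e_l)=0$. Hence $R_{ijkl}=-q_{jk}q_{il}+q_{ik}q_{jl}$,
which is \eqref{d3}. By \eqref{fW}, the second covariant derivative of
$W=fe_n$ is
\[
  g(\nabla^2_{e_i,e_j}W,e_k)=f\,(q_{in}q_{jk}-\nabla_iq_{jk}).
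\]
Antisymmetrizing in $i$ and $j$, we obtain
\[
  -R_{ijkn}=R_{ijnk}=q_{in}q_{jk}-q_{jn}q_{ik}-\nabla_iq_{jk}+\nabla_jq_{ik}.
\]
This is \eqref{d2}, and the case $k=n$ is \eqref{d1}. Finally, by \eqref{d3}
and \eqref{d2},
\[
  2\mu=\sum_{i,j}\hat R_{ijji}=2\sum_j\hat R_{njjn}
  =2\sum_j(\nabla_nq_{jj}-\nabla_jq_{nj})=-2J(\xi).
\]
This completes the proof of Theorem~\ref{main}.\qed

\section{Global shape of the leaves}\label{sec:leaves}

The map $A$ also gives a global version of item a). Nothing above depends on
this section.

\begin{proposition}
  Every level set of $t$ is isometric to a compact convex Euclidean polyhedron.
  Its dimension is $n-1$, except possibly at the two extreme values of $t$.
\end{proposition}

\begin{proof}
  For $p\in\Omega$, the field $Y_p(x)=A(p-x)$ satisfies
  $g(Y_p,\nu_\ell)=u_\ell(p)\leqslant0$ on $F_\ell$. Its forward flow therefore
  preserves $\Omega$ and the interior of $\Omega$. Let $G$ be the face, of any
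  dimension, on which $x^1$ is largest, and take $p\in G$. Then
  $\dd t(Y_p)=f\langle p-x,N_0\rangle$ is positive off $G$. The vector $N_0$ is
  a combination of the $N_\ell$ with $F_\ell\supset G$, so $\xi$ is normal to
  $G$ and $t$ is constant on $G$. Hence $G=\{t=\max t\}$. In the same way,
  $\{t=\min t\}$ is the face on which $x^1$ is smallest.

  Let $\Sigma$ be any other level set, and let
  $\Sigma^\circ=\Sigma\setminus\partial\Omega$. Following the two flows until
  they reach $\Sigma$ defines a Lipschitz retraction $\pi\colon\Omega\to\Sigma$
  that maps the interior of $\Omega$ onto $\Sigma^\circ$. So $\Sigma^\circ$ is
  connected, simply connected and dense in $\Sigma$. The parallel frame then
  integrates to a local isometry $y\colon\Sigma^\circ\to N_0^\perp$ with
  $\dd y(Aa)=a$ for $a\perp N_0$. Since $y\circ\pi$ is Lipschitz on the interior
  of $\Omega$, the map $y$ extends continuously to $\Sigma$.

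  The geodesics of $\Sigma^\circ$ are the integral curves of the fields $Aa$
  with $a\perp N_0$. Suppose that one of them first reaches $\partial\Omega$ at
  $x$. Then
  \begin{equation}\label{exit}
    \langle a,N_\ell\rangle=g(Aa,\nu_\ell)\geqslant0
    \quad\text{whenever }x\in F_\ell.
  \end{equation}
  At least one of these inequalities is strict. Otherwise $Aa$ would be tangent
  to the intersection of these faces, and by uniqueness for ODEs the curve could
  not reach it. So the curve leaves $\Omega$ at $x$. Consequently an integral
  curve in $\Omega$ with both ends in $\Sigma^\circ$ lies in $\Sigma^\circ$.

  A geodesic from $x_1$ to $x_2$, parametrized on $[0,1]$, has
  $a=y(x_2)-y(x_1)$. For fixed $x_1$, the set of points $x_2$ reached in this
  way is open, and by the last paragraph it is closed in $\Sigma^\circ$. Thus
  any two points of $\Sigma^\circ$ are joined by a geodesic, and $y$ is an
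  isometry onto a bounded open convex set $K$. Its inverse is Lipschitz, so the
  extension of $y$ identifies $\Sigma$ with $\overline K$. Apply \eqref{exit} to
  the segments from points of $K$ to a given point of $\partial K$. It shows
  that $K$ has a supporting hyperplane there whose normal is the nonzero
  projection of some $N_\ell$ to $N_0^\perp$. There are finitely many such
  normals, so $\overline K$ is a polyhedron.

  The same argument applies to the relative interior of each extreme level set,
  with $\pi$ the identity and $a$ parallel to that face.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM}
S.~Almaraz, L.~L. de~Lima and L.~Mari,
\emph{Spacetime positive mass theorems for initial data sets with non-compact
boundary}, Int. Math. Res. Not. IMRN (2021).

\bibitem{ALMR}
N.~Arrizabalaga, L.~Le~Treust, A.~Mas and N.~Raymond,
\emph{The MIT bag model as an infinite mass limit}, arXiv:1808.09746.

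\bibitem{BBCH}
C.~B\"ar, S.~Brendle, T.-K.~A. Chow and B.~Hanke,
\emph{Rigidity results for initial data sets satisfying the dominant energy
condition}, J. Reine Angew. Math. (2025), doi:10.1515/crelle-2025-0080.

\bibitem{BC}
R.~Beig and P.~T. Chru\'sciel,
\emph{Killing vectors in asymptotically flat space-times. I. Asymptotically
translational Killing vectors and the rigid positive energy theorem},
J. Math. Phys. \textbf{37} (1996), 1939--1961.

\bibitem{Bi}
Y.~Bi, \emph{Dihedral rigidity for convex polytopes by smooth approximation},
arXiv:2608.06320.

\bibitem{Brendle}
S.~Brendle, \emph{Scalar curvature rigidity of convex polytopes},
Invent. Math. \textbf{235} (2024), 669--708.

\bibitem{BW}
S.~Brendle and Y.~Wang,
\emph{On Gromov's rigidity theorem for polytopes with acute angles},
arXiv:2308.08000.

\bibitem{Callias}
C.~Callias, \emph{Axial anomalies and index theorems on open spaces},
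Comm. Math. Phys. \textbf{62} (1978), 213--234.

\bibitem{Chai}
X.~Chai, \emph{A tilted spacetime positive mass theorem}, preprint, 2023.

\bibitem{CW}
X.~Chai and X.~Wan, \emph{Initial data set rigidity results for polyhedra},
arXiv:2408.13801.

\bibitem{EGM}
M.~Eichmair, G.~J. Galloway and A.~Mendes, \emph{Initial data rigidity results},
Comm. Math. Phys. \textbf{386} (2021), 253--268.

\bibitem{Flamencourt}
B.~Flamencourt, \emph{A generalized MIT bag operator on spin manifolds in the
non-relativistic limit}, arXiv:2104.14489.

\bibitem{Gromov}
M.~Gromov, \emph{Dirac and Plateau billiards in domains with corners},
Cent. Eur. J. Math. \textbf{12} (2014), 1109--1156.

\bibitem{Hoffman}
A.~J. Hoffman, \emph{On approximate solutions of systems of linear
inequalities}, J. Research Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem{LM}
H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry},
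Princeton University Press, 1989.

\bibitem{Li}
C.~Li, \emph{A polyhedron comparison theorem for 3-manifolds with positive
scalar curvature}, Invent. Math. \textbf{219} (2020), 1--37.

\bibitem{MOP}
A.~Moroianu, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin,
\emph{Dirac operators on hypersurfaces as large mass limits}, arXiv:1811.03340.

\bibitem{Pankrashkin}
K.~Pankrashkin, \emph{MIT bag in non-smooth convex domains}, arXiv:2509.20958.

\bibitem{Tsang}
T.-Y. Tsang, \emph{Dihedral rigidity for cubic initial data sets},
arXiv:2108.08942.

\bibitem{WX}
J.~Wang and Z.~Xie, \emph{Dihedral rigidity and $2$-systolic inequality without
spin}, arXiv:2612.29971.

\bibitem{WXY}
J.~Wang, Z.~Xie and G.~Yu, \emph{On Gromov's dihedral extremality and rigidity
conjectures}, arXiv:2112.01510.

\bibitem{WittenPMT}
E.~Witten, \emph{A new proof of the positive energy theorem},
Comm. Math. Phys. \textbf{80} (1981), 381--402.

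\bibitem{WittenMorse}
E.~Witten, \emph{Supersymmetry and Morse theory},
J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
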